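\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Representational stability for symmetric ideals]
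{On representational stability for the varieties of symmetric ideals: polynomiality over the reals and universality over the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal of a polynomial ring in countably many variables which is stable under permutations of the variables defines a symmetric variety $V_k$ in affine $k$-space for every $k$. Basu and Riener asked whether, over a real closed field, the multiplicity of the Specht module $\mathbb{S}^{(k-|\mu|,\mu)}$ in $\HH^p(V_k)$ is eventually a polynomial in $k$, and asked for a bound on its degree. We prove that it is, and that the degree is at most $d-1$ if the ideal contains a non-zero polynomial of degree at most $d$ in each variable. This bound is sharp. Moreover, finitely many polynomials give the multiplicities of all Specht modules in all the modules $\HH^p(V_k)$.

Over the complex numbers we prove a universality theorem instead. Every non-decreasing function computable in linear space, for instance the number of primes up to $k$, equals the first Betti number of $V_k/\Sym_k$ for some symmetric ideal and all large $k$. As an application, we show that homological stability of these quotients is undecidable.
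\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $I$ be an ideal of a polynomial ring in the variables $X_1,X_2,\ldots$ which is stable under permutations of the variables. For each $k$ it cuts out a variety $V_k$ in affine $k$-space, on which the symmetric group $\Sym_k$ acts. Finitely many equations determine the whole sequence \cite{Cohen,AH}, so one expects the invariants of $V_k$ to depend on $k$ in a regular way. We examine this expectation for the cohomology modules $\HH^p(V_k)$. It turns out to be correct for the real points, and to fail drastically for the complex points.

\subsection{History and motivation}

The Betti numbers of a symmetric real variety defined by polynomials of fixed degree can be exponential in the number of variables. Basu and Riener \cite{BR} showed that the multiplicities of the irreducible representations in its cohomology are nevertheless polynomially bounded. They asked whether, along the sequence of varieties of a symmetric ideal, there is an exact formula behind this bound. In the notation of \S\ref{subsec:notation}, their question reads as follows.

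\begin{question}[{\cite[Question 1]{BR}}]\label{q:BR}
Let $\R$ be a real closed field and $I\subset A(\R)$ a finitely generated symmetric ideal. Fix $p\geq 0$ and a partition $\mu$. Is $m_{p,\{\mu\}_k}(V_k(I,\R))$ a polynomial in $k$ for all large $k$? If so, can its degree be bounded in terms of $p$, $\mu$ and the degrees of the generators of $I$?
\end{question}

The usual source of such formulas is the finite generation of an FI-module \cite{CEF}. The groups $\HH^p(V_k)$ do form an FI-module, but in general it is not finitely generated, as its dimension can grow exponentially.

\subsection{Summary of the main contributions}

\begin{enumerate}[1.]
\item We answer both parts of Question \ref{q:BR} positively. The degree bound is optimal and independent of $p$ and $\mu$ (Theorem \ref{thm:real}). We also treat partitions with several growing rows, and so describe the entire isotypic decomposition (Theorem \ref{thm:all}). The Betti numbers are eventually exponential polynomials, and the torsion has bounded exponent (Theorem \ref{thm:betti}). The proofs use the ordering of $\R$. On a Weyl chamber one can delete the $i$-th smallest coordinate, and with respect to these operations the cohomology is finitely generated.

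\item We prove that the Betti numbers of the complex quotients $V_k(I,\C)/\Sym_k$ realize, in each positive degree, every non-decreasing function computable in linear space (Theorem \ref{thm:complex}). In degree zero they are eventually quasi-polynomial (Theorem \ref{thm:zero}), so the range of degrees is best possible. The proof simulates a counter machine in the homology of a family of monic polynomials.

\item We deduce that no algorithm can tell from the generators of $I$ whether these Betti numbers stabilize (Theorem \ref{thm:undecidable}).
\end{enumerate}

\subsection{Basic notation and definitions}\label{subsec:notation}

Throughout, $\R$ is a real closed field, $\N=\{0,1,\ldots\}$ and $[k]=\{1,\ldots,k\}$. The sum of the entries of a tuple $a$ is $|a|$. Cohomology over $\R$ is that of \cite[Chapter 6]{BPR}. We write $b_p(S,\F)=\dim_\F\HH^p(S,\F)$, and $b_p(S)=b_p(S,\Q)$.

\begin{notation}[Symmetric ideals]
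For a field $\mathbb{K}$ let $A(\mathbb{K})=\mathbb{K}[X_1,X_2,\ldots]$. An ideal $I\subset A(\mathbb{K})$ is \emph{symmetric} if it is stable under permutations of the variables. It is \emph{finitely generated} if it is generated by finitely many orbits. For a field $\mathbb{L}\supset\mathbb{K}$, we denote by $V_k(I,\mathbb{L})\subset\mathbb{L}^k$ the zero set of $I\cap\mathbb{K}[X_1,\ldots,X_k]$.
\end{notation}

The sequence $V_k=V_k(I,\mathbb{L})$ is \emph{hereditary}: if $x\in V_k$ and $\iota:[j]\to[k]$ is injective, then $(x_{\iota(1)},\ldots,x_{\iota(j)})\in V_j$.

\begin{notation}[Multiplicities]
For a partition $\lambda\vdash k$ and a symmetric semi-algebraic set $S\subset\R^k$, let $m_{p,\lambda}(S)$ be the multiplicity of the Specht module $\mathbb{S}^\lambda$ in $\HH^p(S,\Q)$. Any coefficient field of characteristic $0$ gives the same number. For a partition $\mu$ and $k\geq|\mu|+\mu_1$, put $\{\mu\}_k=(k-|\mu|,\mu_1,\mu_2,\ldots)$.
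\end{notation}

\begin{notation}[Compositions]
A composition $\alpha\models k$ is a tuple $(\alpha_1,\ldots,\alpha_\ell)$ of positive integers with sum $k$. We put $\length(\alpha)=\ell$ and $\cut(\alpha)=\{\alpha_1+\cdots+\alpha_i\mid 1\leq i<\ell\}$. We write $\gamma\preceq\alpha$ if $\cut(\gamma)\subset\cut(\alpha)$. The Young subgroup of $\alpha$ is $\Sym_\alpha$, and $M^\alpha$ is the permutation module on $\Sym_k/\Sym_\alpha$.
\end{notation}

\subsection{Basic examples}

\begin{example}[Grids]\label{eg:grid}
Let $I$ be generated by the orbit of $\prod_{j=1}^d(X_1-j)$. Then $V_k=[d]^k$ and $\HH^0(V_k,\Q)=(\Q^d)^{\otimes k}$. By Schur--Weyl duality, $m_{0,\lambda}(V_k)$ vanishes if $\lambda$ has more than $d$ rows, and otherwise equals
\begin{equation}\label{eqn:weyl}
\Delta_d(\lambda)=\prod_{1\leq i<i'\leq d}\frac{\lambda_i-\lambda_{i'}+i'-i}{i'-i}.
\end{equation}
This has total degree $jd-\binom{j+1}{2}$ in $\lambda_1,\ldots,\lambda_j$, and in particular degree $d-1$ in $\lambda_1$.
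\end{example}

\begin{example}[Real and complex points]
Let $I$ be generated by the orbits of
\[
(X_1-X_2)(X_1-X_3)(X_2-X_3),\qquad (X_1-X_2)\big((X_1-X_2)^2(X_1+X_2)-1\big).
\]
A point of $V_k$ is either constant, or takes two values $u,v$ with $(u-v)^2(u+v)=1$. This curve is parametrized by $u-v\neq0$. Over $\mathbb{R}$ the two values cannot be exchanged along the curve, while over $\C$ they can. Hence
\[
b_0(V_k(I,\mathbb{R})/\Sym_k)=k,\qquad b_0(V_k(I,\C)/\Sym_k)=\lfloor k/2\rfloor+1.
\]
Theorem \ref{thm:complex} shows that allowing periodic coefficients does not repair the complex case.
\end{example}

\subsection{Prior work}

Question \ref{q:BR} is verified in \cite{BR} for $V_k=\{0,1\}^k$. There is a variant for ideals in the ring of symmetric functions. Basu and Perrucci \cite{BP} proved it for $p=0$ and a single multi-affine equation, and a complex projective analogue is proved in \cite{BR-complex}. The sequences in that variant are usually not hereditary, and we do not consider it here.

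Several other invariants of symmetric ideals are known to behave regularly. The equivariant Hilbert series is rational \cite{NR}, and isotypic versions of it are studied in \cite{BrR}. Nagpal and Snowden \cite{NS} classified the symmetric subvarieties of infinite affine space, and Kummer and Riener \cite{KR} studied its equivariant semi-algebraic geometry. The result closest to ours is due to Draisma, Eggermont and Farooq \cite{DEF}: the number of $\Sym_k$-orbits of irreducible components of $V_k$ is eventually a quasi-polynomial in $k$.

We use two established tools in the real case. One is the decomposition of Solomon \cite{Solomon} and Davis \cite{Davis}, which Basu and Riener applied to symmetric semi-algebraic sets in \cite{BR-vandermonde}. The other is the theory of OI-modules of Sam and Snowden \cite{SS}. In the complex case, the simulation of tapes by counters is classical \cite{Minsky,FMR}, and so is the encoding of configurations by monomials \cite{MM}.

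In \S\ref{sec:results} we state the results. Section \ref{sec:prelim} collects the tools, \S\ref{sec:proofs} contains the proofs, and \S\ref{sec:open} lists some remaining problems.

\section{Main Results}\label{sec:results}

\subsection{Real case}

The zero ideal gives $V_k=\R^k$, and there is nothing to prove. In the next three theorems, $I\subset A(\R)$ is a symmetric ideal containing a non-zero polynomial whose degree in each variable is at most $d$, where $d\geq1$, and $V_k=V_k(I,\R)$.

\begin{theorem}\label{thm:real}
There is an integer $k_0$, depending only on $I$, with the following property. For every $p\geq0$ and every partition $\mu$ there is a polynomial $P_{I,p,\mu}$ of degree at most $d-1$ such that
\[
m_{p,\{\mu\}_k}(V_k)=P_{I,p,\mu}(k)\qquad\text{for all }k\geq|\mu|+\max(\mu_1,k_0).
\]
\end{theorem}

\begin{theorem}[All multiplicities]\label{thm:all}
The integer $k_0$ can be chosen so that the following also holds. Write a non-empty partition as $\lambda=(\lambda_1,\ldots,\lambda_j,\nu)$, where $\lambda_1,\ldots,\lambda_j$ are its parts of size at least $k_0$. Then
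\[
m_{p,\lambda}(V_{|\lambda|})=P_{p,j,\nu}(\lambda_1,\ldots,\lambda_j)
\]
for polynomials $P_{p,j,\nu}$, only finitely many of which are non-zero. They vanish for $j>d$, and have total degree at most $jd-\binom{j+1}{2}$ for $j\leq d$.
\end{theorem}

Example \ref{eg:grid} attains all these degree bounds.

\begin{theorem}[Betti numbers and torsion]\label{thm:betti}
For every $p\geq0$ and every field $\F$, of any characteristic, there are polynomials $q_1,\ldots,q_d$ such that
\[
b_p(V_k,\F)=\sum_{j=1}^d q_j(k)\,j^k
\]
for all large $k$. Moreover, a single positive integer annihilates the torsion of $\HH^*(V_k,\Z)$ for all $k$.
\end{theorem}

\subsection{Complex case}

\begin{definition}
A function $f:\N\to\N$ is \emph{computable in linear space} if a Turing machine transforms the binary expansion of $k$ into that of $f(k)$ using $O(\log(k+2))$ tape cells, including those of the output. In particular $f$ is polynomially bounded.
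\end{definition}

\begin{theorem}[Universality]\label{thm:complex}
Let $p\geq1$, and let $f:\N\to\N$ be non-decreasing and computable in linear space. Then there is a finitely generated symmetric ideal $I\subset A(\Q)$ such that
\[
b_p(V_k(I,\C)/\Sym_k)=f(k)\qquad\text{for all large }k.
\]
\end{theorem}

The left side is the multiplicity of the trivial representation in $\HH^p(V_k(I,\C),\Q)$.

\begin{remark}
One can take for $f(k)$ the number of primes up to $k$, or $\lfloor k^c\rfloor$ for any rational $c>0$. Every function computable in linear space occurs after adding a polynomial which makes it non-decreasing.

The Betti number can also tend to infinity while staying below any given unbounded non-decreasing computable function $g$. For this, let $f(k)$ be the last value obtained in the first $\lfloor\log_2(k+1)\rfloor$ steps of a computation of $g(0),g(1),\ldots$, or $0$ if there is none.
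\end{remark}

\begin{remark}
Identify $\C$ with $\mathbb{R}^2$. Theorem \ref{thm:complex} then shows that Theorem \ref{thm:real} fails as soon as $\Sym_k$ permutes blocks of two real variables. For such actions the polynomial upper bound of \cite{BR} cannot be refined to a quasi-polynomial formula, or even to an asymptotic formula $ck^j$.
\end{remark}

The restriction $p\geq1$ is necessary.

\begin{theorem}\label{thm:zero}
For every symmetric ideal $I\subset A(\C)$, the number $b_0(V_k(I,\C)/\Sym_k)$ is eventually a quasi-polynomial in $k$.
\end{theorem}

\subsection{Application to undecidability}

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given finitely many generators of a symmetric ideal $I\subset A(\Q)$, whether $b_1(V_k(I,\C)/\Sym_k)$ is eventually constant. The same is true for being bounded, eventually polynomial, or eventually quasi-polynomial.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

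\subsection{Excision}

\begin{lemma}\label{lem:excision}
Let $Y=Y'\cup Y_1\cup\cdots\cup Y_n$ be a union of closed semi-algebraic sets, with the sets $Y_i\setminus Y'$ pairwise disjoint. Then the inclusions induce an isomorphism $\bigoplus_i\HH_*(Y_i,Y_i\cap Y')\cong\HH_*(Y,Y')$, and likewise in cohomology, with any coefficients.
\end{lemma}

\begin{proof}
By the conic structure at infinity we may intersect all the sets with a large closed ball. Triangulate them compatibly \cite[Chapter 5]{BPR}. The relative simplicial chain complexes of the two sides are then equal.
\end{proof}

\subsection{Finiteness properties of symmetric ideals}

Let $\mathbb{L}$ be $\R$ or $\C$, and $V_k=V_k(I,\mathbb{L})$. Fix a non-zero polynomial $g(X_1,\ldots,X_r)\in I$ of degree at most $d$ in each variable, with $r\geq1$, and put $D=r(d+1)$. For a composition $a$ of length $s$ and $t\in\mathbb{L}^s$, put
\[
t^{(a)}=(\underbrace{t_1,\ldots,t_1}_{a_1},\ldots,\underbrace{t_s,\ldots,t_s}_{a_s}),\qquad Z_a=\{t\in\mathbb{L}^s\mid t^{(a)}\in V_{|a|}\}.
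\]
Statements of the following kind underlie \cite{NS}.

\begin{lemma}\label{lem:finite}
\begin{enumerate}[(a)]
\item The coordinates of a point of $V_k$ take fewer than $D$ distinct values. At most $d$ of these values occur $r$ or more times.
\item There is $E\geq2$ such that $Z_a=Z_{\min(a,E)}$ whenever $\length(a)\leq D$, where the minimum is taken in each entry.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If either assertion failed, heredity would give sets $A_1,\ldots,A_r$ of size $d+1$ with $A_1\times\cdots\times A_r\subset V_r$. (They are disjoint in the first case and equal in the second.) But $g$ cannot vanish on such a product.

(b) Fix $s\leq D$, and let $\mathcal{I}(Z_a)\subset\mathbb{L}[t]$ be the vanishing ideal of the algebraic set $Z_a$. By heredity $\mathcal{I}(Z_a)$ increases with $a$. So $\bigoplus_a\mathcal{I}(Z_a)y^a$ is an ideal of the Noetherian ring $\mathbb{L}[t,y_1,\ldots,y_s]$. For large $E$ it is generated by the summands with all $a_i\leq E$, and then $\mathcal{I}(Z_a)=\mathcal{I}(Z_{\min(a,E)})$.
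\end{proof}

\subsection{Decomposition along a Weyl chamber}

Let $V_k\subset\R^k$ be a closed symmetric semi-algebraic set. For $\alpha\models k$ put
\[
W_k=\{x\in V_k\mid x_1\leq\cdots\leq x_k\},\qquad W^\alpha=\bigcup_{c\in\cut(\alpha)}\{x\in W_k\mid x_c=x_{c+1}\}.
\]

\begin{proposition}[\cite{Solomon,Davis}]\label{prop:davis}
There are $\Q[\Sym_k]$-modules $\Psi_\alpha$, with classes
\[
[\Psi_\alpha]=\sum_{\gamma\preceq\alpha}(-1)^{\length(\alpha)-\length(\gamma)}[M^\gamma],
\]
such that $\HH^p(V_k,\Q)\cong\bigoplus_{\alpha\models k}\HH^p(W_k,W^\alpha;\Q)\otimes\Psi_\alpha$ as $\Sym_k$-modules. If $\Lambda$ is $\Z$ or a field, then $\HH^p(V_k,\Lambda)\cong\bigoplus_{\alpha\models k}\HH^p(W_k,W^\alpha;\Lambda)^{\oplus\dim\Psi_\alpha}$ as $\Lambda$-modules.
\end{proposition}

\begin{proof}
We recall the argument. Intersect with a large ball centered at the origin, triangulate $W_k$ compatibly with the walls, and extend the triangulation to $V_k$ by symmetry. An open simplex of $W_k$ with stabilizer $\Sym_\gamma$ lies outside $W^\alpha$ exactly when $\alpha\preceq\gamma$. The cochains on its orbit form the module $\mathcal{A}_\gamma$ of functions $\Sym_k\to\Lambda$ which are constant on the cosets $w\Sym_\gamma$. The coboundary is assembled from the inclusions between these modules. It therefore suffices to find $\mathcal{B}_\alpha$ with $\mathcal{A}_\gamma=\bigoplus_{\alpha\preceq\gamma}\mathcal{B}_\alpha$ for all $\gamma$.

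Let $\mathcal{B}_\alpha$ be spanned by the indicator functions of the cosets $w\Sym_\alpha$, where $w$ has descent set $\cut(\alpha)$. The permutations with descent set contained in $\cut(\gamma)$ are the shortest representatives of $\Sym_k/\Sym_\gamma$. The corresponding indicator functions are unitriangular with respect to length, so they form a basis of $\mathcal{A}_\gamma$. Over $\Q$ we may replace $\mathcal{B}_\alpha$ by an invariant complement $\Psi_\alpha$ of $\sum_{\gamma\prec\alpha}\mathcal{A}_\gamma$ in $\mathcal{A}_\alpha$. M\"obius inversion gives its class.
\end{proof}

\subsection{OI-modules}

Let $\OI$ be the category whose objects are the $n\in\N$ and whose morphisms are the increasing injections $[n]\to[n']$. An \emph{$\OI^\ell$-module} is a functor from $\OI^\ell$ to $\Lambda$-modules, where $\Lambda$ is $\Z$ or a field.

\begin{notation}
Let $\mathcal{E}_\ell$ be the $\Q$-span of the functions $g_1(n_1)\cdots g_\ell(n_\ell)$ on $\N^\ell$, where each $g_i:\N\to\Q$ is eventually a polynomial. Equivalently, $\mathcal{E}_\ell$ consists of the functions whose generating series lies in the ring
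\[
\mathcal{R}_\ell=\Q[y_1,\ldots,y_\ell,(1-y_1)^{-1},\ldots,(1-y_\ell)^{-1}].
\]
\end{notation}

\begin{proposition}[\cite{SS}]\label{prop:OI}
Let $M$ be a finitely generated $\OI^\ell$-module. Then every submodule of $M$ is finitely generated. If $\Lambda$ is a field, the function $n\mapsto\dim M(n)$ belongs to $\mathcal{E}_\ell$.
\end{proposition}

\begin{proof}
We again recall the argument. It suffices to treat submodules and quotients of $n\mapsto\Lambda[\mathrm{Hom}(n^0,n)]$ for a fixed $n^0\in\N^\ell$. An increasing injection is determined by the lengths of the gaps in its image. Thus the morphisms with source $n^0$ correspond to the monomials in $|n^0|+\ell$ variables. Each variable has a unit vector as its degree, and the morphisms with target $n$ have degree $n-n^0$.

Order the morphisms with a given target lexicographically by their values. Composition with a further morphism preserves this order, and can carry a monomial to any prescribed multiple. So the leading terms of a submodule span an ideal, and nested submodules with the same ideal are equal. The claims follow from Hilbert's basis theorem and from the form of the multigraded Hilbert series of a monomial ideal.
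\end{proof}

\subsection{Spaces of monic polynomials}

Let $\M_j\cong\C^j$ be the space of monic polynomials of degree $j$ in a variable $T$. The map $x\mapsto\prod_i(T-x_i)$ induces a homeomorphism $\C^j/\Sym_j\cong\M_j$. We view $\M_j$ as an affine chart of the projective space $\PP_j$ of non-zero polynomials of degree at most $j$, up to scalars.

\begin{notation}
Fix $N\geq1$. For $m\in\N^N$ put $\Pi^m=\prod_{a\in[N]}(T-a)^{m_a}$ and $\supp(m)=\{a\mid m_a>0\}$. Put $\Pi=\prod_{a\in[N]}(T-a)$. Let $\partial_j\subset\M_j$ be the union of the $N$ hyperplanes $\{F\mid F(a)=0\}$, $a\in[N]$.
\end{notation}

\begin{lemma}\label{lem:connected}
Let $k\geq e\geq2$, and let $Y^0\subset\M_k$ be the set of polynomials with fewer than $e$ roots outside $[N]$, counted with multiplicity. Then $\widetilde{\HH}_i(Y^0,\Z)=0$ for $i\leq e-2$.
\end{lemma}

\begin{proof}
Any $j$ or fewer of the hyperplanes of $\partial_j$ have a common point. By the nerve theorem, $\HH_i(\M_j,\partial_j)=0$ for $i<j$. Filter $\M_k$ by the number of roots outside $[N]$. The $j$-th step adds the sets $\Pi^m\M_j$ with $|m|=k-j$. By Lemma \ref{lem:excision}, its relative homology is a sum of copies of $\HH_*(\M_j,\partial_j)$. Hence $\HH_i(\M_k,Y^0)=0$ for $i<e$. Since $\M_k$ is contractible, the lemma follows.
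\end{proof}

\begin{lemma}[Generic cones]\label{lem:cone}
Let $Z\subset\PP_j$ be a non-empty closed subvariety defined over $\Q$, and let $U\subset\PP_j\setminus Z$ be constructible. Suppose that $\dim Z\leq z$ and $\dim U\leq u$, where $z,u\in\N$ and $z+u+1<j-N$. Then there is a closed subvariety $\overline{C}\supset Z$, defined over $\Q$, of dimension at most $z+1$ and disjoint from $U$, such that $C=\overline{C}\cap\M_j$ satisfies $\HH_*(C,C\cap\partial_j)=0$.
\end{lemma}

\begin{proof}
The set $Z$ and the lines joining a point of $Z$ to a point of $U$ sweep out a set of dimension at most $z+u+1$. The affine space $\Pi\cdot\M_{j-N}$ has larger dimension, so it has a rational point $v$ outside this set. Let $\overline{C}$ be the cone over $Z$ with vertex $v$. It misses $U$ by the choice of $v$. The point $v$ lies on every hyperplane of $\partial_j$, so both $C$ and $C\cap\partial_j$ are star-shaped about $v$.
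\end{proof}

\subsection{Counter machines}

\begin{definition}
A \emph{counter machine} has finitely many counters with values in $\N$, and a finite set of states containing $q_{\mathrm{in}}$ and $q_{\mathrm{out}}$. Each state $q\neq q_{\mathrm{out}}$ carries an instruction $(i,j,q',q'')$. If counter $i$ is positive, the machine moves one unit from counter $i$ to counter $j$ and enters state $q'$. Otherwise it enters state $q''$. A \emph{configuration} is a state together with the values of the counters.
\end{definition}

The sum of the counters never changes. We need the following version of the classical simulation \cite{Minsky,FMR}, which respects this constraint. Integers are written in binary.

\begin{lemma}\label{lem:machine}
Let $\mathcal{L}\subset\N^h\times\N$ be decidable in linear space. There is $N>h$ with the following property. For every $e\in\N$ and every sufficiently large $n_1$, there is a counter machine with $N-1$ counters which, started in a configuration $(q_{\mathrm{in}},w,0,\ldots,0)$ with $w\in\N^h$,
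\begin{enumerate}[(a)]
\item runs forever if $|w|\geq n_1$ and $(w,e)\in\mathcal{L}$;
\item reaches $(q_{\mathrm{out}},w,0,\ldots,0)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=|w|$. Fix a one-tape Turing machine over $\{0,1\}$, with $0$ as the blank, which decides $\mathcal{L}$, keeps a copy of its input, and visits at most $c\log_2(n+e+2)$ cells, for an integer $c$. Its tape is a pair of stacks. We store a stack $\sigma_0\sigma_1\cdots$, read from the top, in $2c$ counters holding the numbers
\[
\sum_{i\geq0}\sigma_{t+2ci}\,2^i,\qquad 0\leq t<2c.
\]
These numbers are $O(\sqrt{n+e})$. A push or a pop relabels the counters cyclically, which is recorded in the state, and changes one of them by $z\mapsto2z+\sigma$ or $z\mapsto\lfloor z/2\rfloor$. These two operations need one auxiliary counter, and a reservoir counter from which units are borrowed and to which they are returned. So we take $N-1=h+4c+2$, independently of $e$ and $n_1$.

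The counter machine first tests whether $n<n_1$, by moving at most $n_1$ units out of each input counter and back. If so, it stops. Otherwise it halves each input counter and keeps the remainders in its state. This puts at least $n/2$ units in the reservoir. When $n_1$ is large, they cover the $O(\sqrt{n+e})$ units that the stacks hold at any time.

By further halving, the machine writes $w$ on the simulated tape, together with the constant $e$. It then runs the Turing machine, and loops if that machine accepts. If it rejects, the counter machine rebuilds the numbers $\lfloor w_i/2\rfloor$ from the tape by repeated doubling, empties the stacks into the reservoir, and undoes the first halving. All units are then back in the input counters.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Structural result in the real case}

Let $V_k=V_k(I,\R)$ be as in Theorem \ref{thm:real}, and let $r,D,E$ be as in Lemma \ref{lem:finite}. Fix $p\geq0$, $\ell\geq1$ and $S\subset[\ell]$. For $n\in\N^S$, let $\alpha(n)$ be the composition of length $\ell$ whose $h$-th part is $n_h+2$ if $h\in S$, and $1$ otherwise. Every composition of length $\ell$ has this form for a unique pair $(S,n)$.

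The composition $\alpha(n)$ divides the coordinates into $\ell$ consecutive groups. Call a coordinate \emph{inner} if it is neither first nor last in its group. A morphism $n\to n'$ of $\OI^S$ selects some of the inner coordinates for $\alpha(n')$. Deleting the other inner coordinates gives a map of pairs
\[
(W_{|\alpha(n')|},W^{\alpha(n')})\longrightarrow(W_{|\alpha(n)|},W^{\alpha(n)}),
\]
because the sequence is hereditary and the two coordinates next to each cut are kept. Thus
\[
M(n)=\HH^p(W_{|\alpha(n)|},W^{\alpha(n)};\Lambda)
\]
defines an $\OI^S$-module.

\begin{theorem}\label{thm:fg}
If $\Lambda$ is $\Z$ or a field, the $\OI^S$-module $M$ is finitely generated.
\end{theorem}

\begin{proof}
Let $F_s(n)$ be the union of $W^{\alpha(n)}$ with the set of points of $W_{|\alpha(n)|}$ having at most $s$ distinct coordinates. The deletion maps preserve this filtration. We have $F_0(n)=W^{\alpha(n)}$ and $F_D(n)=W_{|\alpha(n)|}$. By the exact sequences of triples and Proposition \ref{prop:OI}, it suffices to show that
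\[
M_s(n)=\HH^p(F_s(n),F_{s-1}(n);\Lambda)
\]
is finitely generated for $1\leq s\leq D$.

Let $Z_a^{\leq}=\{t\in Z_a\mid t_1\leq\cdots\leq t_s\}$, and let $Z_a^=\subset Z_a^\leq$ be the subset where two coordinates agree. Lemma \ref{lem:excision}, applied to the images of the embeddings $t\mapsto t^{(a)}$, gives
\begin{equation}\label{eqn:strata}
M_s(n)=\bigoplus_{a\succeq\alpha(n),\ \length(a)=s}\HH^p(Z_a^\leq,Z_a^=;\Lambda).
\end{equation}

Suppose that $|\alpha(n)|>sE$, and consider the summand of some $a$. Then $a_i>E\geq2$ for some $i$. Let $c$ be the second position of the $i$-th run of $a$. The positions $c-1,c,c+1$ lie in this run, and hence in one group of $\alpha(n)$. So $c$ is inner, and its deletion $\phi$ comes from a morphism $n^-\to n$ with $|n^-|=|n|-1$. Let $a^-$ be obtained from $a$ by lowering $a_i$ by one. We claim that $\phi^*$ maps the summand of $a^-$ in $M_s(n^-)$ isomorphically onto the summand of $a$ in $M_s(n)$.

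Consider any $a'$ in \eqref{eqn:strata}. If $c$ forms a run of $a'$ by itself, then $\phi$ sends the piece of $a'$ into $F_{s-1}(n^-)$. Otherwise $\phi$ sends it into the piece obtained by shortening the run containing $c$. If that piece is the one of $a^-$, then $c-1$ and $c+1$ lie in the $i$-th run of $a'$. Then so does $c$, and $a'=a$. Hence the pull-back of a class in the summand of $a^-$ has no component outside the summand of $a$. On that summand it is induced by the inclusion $Z_a\subset Z_{a^-}$, which is an equality by Lemma \ref{lem:finite}(b). This proves the claim.

Therefore $M_s$ is generated by the finitely many $M_s(n)$ with $|\alpha(n)|\leq sE$. Each of these is a finitely generated $\Lambda$-module.
\end{proof}

The degree bounds will come from the next estimate.

\begin{lemma}\label{lem:growth}
\begin{enumerate}[(a)]
\item If $m_{p,\lambda}(V_{|\lambda|})\neq0$, then $p\leq D$ and $\sum_{i>d}\lambda_i\leq Dr$.
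\item If $1\leq j\leq d$ and the parts $\lambda_i$ with $i>j$ are fixed, then $m_{p,\lambda}(V_{|\lambda|})=O\big(\lambda_1^{jd-\binom{j+1}{2}}\big)$.
\item For every field $\F$ we have $b_p(V_k,\F)=O(k^{Dr}d^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite}(a), $\dim V_k\leq D$. Filter $V_k$ itself by the number of distinct coordinates. By Lemma \ref{lem:excision}, the relative cohomology modules of the steps add up to
\[
\bigoplus_{a\models k}\HH^*(Z_a^\leq,Z_a^=)\otimes M^a.
\]
By Lemma \ref{lem:finite}, the first factors have bounded dimension. They vanish unless $a$ has at most $D$ parts, of which at most $d$ have size $r$ or more.

The sum of the $M^a$ over these $a$ is the permutation module on a set of words in $[D]^k$. In each such word, all but at most $Dr$ positions carry letters from some $d$-element subset of $[D]$. This gives (c). It also shows that this permutation module is a quotient of a bounded number of copies of
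\[
\bigoplus_{0\leq t\leq\min(k,Dr)}\mathrm{Ind}_{\Sym_{k-t}}^{\Sym_k}(\Q^d)^{\otimes(k-t)}.
\]
By Example \ref{eg:grid} and the branching rule, $m_{p,\lambda}(V_k)$ is at most a constant times $\sum_\kappa\Delta_d(\kappa)$. Here $\kappa$ ranges over the partitions with at most $d$ rows obtained by removing at most $Dr$ boxes from $\lambda$. This gives (a), and (b) follows from \eqref{eqn:weyl}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:real}, \ref{thm:all} and \ref{thm:betti}}

Fix $p$ and a field $\F$. For compositions $\alpha,\gamma$ put
\[
\beta(\alpha)=\dim_\F\HH^p(W_{|\alpha|},W^\alpha;\F),\qquad c(\gamma)=\sum_{\alpha\succeq\gamma}(-1)^{\length(\alpha)-\length(\gamma)}\beta(\alpha).
\]
Both functions vanish in lengths greater than $D$, since then $W^\alpha=W_{|\alpha|}$. By Theorem \ref{thm:fg} and Proposition \ref{prop:OI}, applied to each $S\subset[\ell]$, the generating series of $\beta$ on compositions of length $\ell$ lies in $\mathcal{R}_\ell$. The generating series of $c$ are finite signed sums of series obtained from those of $\beta$ by identifying consecutive variables. Hence
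\begin{equation}\label{eqn:c}
\text{the restriction of $c$ to length $\ell$, extended by zero to $\N^\ell$, lies in }\mathcal{E}_\ell.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:real} and \ref{thm:all}]
Take $\F=\Q$. Proposition \ref{prop:davis} gives $[\HH^p(V_k,\Q)]=\sum_{\gamma\models k}c(\gamma)[M^\gamma]$. By Lemma \ref{lem:growth}(a), only partitions with at most $\omega=d+Dr$ rows occur. Apply the Frobenius characteristic in the variables $y_1,\ldots,y_\omega$, and sum over $k\geq1$. We obtain
\begin{equation}\label{eqn:frobenius}
\sum_\lambda m_{p,\lambda}(V_{|\lambda|})\,s_\lambda(y)=\sum_\gamma c(\gamma)\prod_i h_{\gamma_i}(y),
\end{equation}
where $s_\lambda$ is the Schur polynomial and $h_n$ the complete symmetric polynomial.

By \eqref{eqn:c}, the right side is a finite linear combination of finite products of series $\sum_ng(n)h_n(y)$, where $g$ eventually agrees with a polynomial $\bar g$. Such a series differs by a polynomial from
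\[
\bar g\Big(\sum_iy_i\frac{\partial}{\partial y_i}\Big)\prod_{i=1}^\omega\frac1{1-y_i}.
\]
So the series \eqref{eqn:frobenius} lies in $\mathcal{R}_\omega$, and so does its product with $\prod_{i<i'}(y_i-y_{i'})$. In this product the coefficient of $\prod_iy_i^{\lambda_i+\omega-i}$ is $m_{p,\lambda}(V_{|\lambda|})$. Consequently $\lambda\mapsto m_{p,\lambda}(V_{|\lambda|})$ is the restriction to partitions of a function in $\mathcal{E}_\omega$.

For each $p\leq D$, write this function as a finite sum of products of eventually polynomial functions of one variable. Choose $k_0>Dr$ such that all of these are polynomial from $k_0$ on. Then $m_{p,\lambda}$ is a polynomial in $\lambda_1,\ldots,\lambda_j$ whenever these parts are at least $k_0$ and the other parts are fixed. This gives the formula of Theorem \ref{thm:all} and, for $j=1$, that of Theorem \ref{thm:real}.

Lemma \ref{lem:growth}(a) gives the vanishing for $j>d$. It also leaves only finitely many triples $(p,j,\nu)$, since $\nu$ has at most $\omega$ parts, all smaller than $k_0$. Finally, a polynomial which is $O(\lambda_1^\delta)$ on the integer points of a translate of the cone $\lambda_1\geq\cdots\geq\lambda_j\geq0$ has total degree at most $\delta$. So Lemma \ref{lem:growth}(b) gives the degree bounds.
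\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
By Proposition \ref{prop:davis},
\[
\sum_{k\geq1}b_p(V_k,\F)\frac{z^k}{k!}=\sum_\gamma c(\gamma)\prod_i\frac{z^{\gamma_i}}{\gamma_i!}.
\]
By \eqref{eqn:c} this series lies in $\Q[z,\exp(z)]$. Hence, for large $k$, $b_p(V_k,\F)$ is a finite sum $\sum_{j\geq1}q_j(k)j^k$. Lemma \ref{lem:growth}(c) forces $q_j=0$ for $j>d$.

Now take $\Lambda=\Z$ in Theorem \ref{thm:fg}. The torsion subgroups of the $M(n)$ form a submodule. It is finitely generated by Proposition \ref{prop:OI}, and therefore has bounded exponent. Only finitely many triples $(p,\ell,S)$ give a non-zero module, so Proposition \ref{prop:davis} completes the proof.
\end{proof}

\begin{remark}
These proofs use only that the $V_k$ are closed, semi-algebraic and hereditary, and satisfy Lemma \ref{lem:finite}. So the three theorems remain true if one also imposes a fixed closed semi-algebraic condition on $(x_{i_1},\ldots,x_{i_t})$ for all distinct $i_1,\ldots,i_t$. One only has to take $E\geq t$.
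\end{remark}

\subsection{Structural result in the complex case}

Write $\Z[x]=\Z[x_1,\ldots,x_N]$.

\begin{definition}
A \emph{presentation in $N$ variables} consists of a finite set $Q$ and finitely many subgroups of $\Z[x]\otimes\Z^Q$, each of one of the following forms:
\begin{enumerate}[(I)]
\item $\Z[x_a:a\in J_\tau]\cdot\gamma_\tau$, where $\emptyset\neq J_\tau\subset[N]$ and $\gamma_\tau\in\Z^Q$;
\item $\Z[x]\cdot\sum_{a\in[N]}x_a\gamma_{\rho,a}$, where $\gamma_{\rho,a}\in\Z^Q$ and $\sum_a\gamma_{\rho,a}=0$.
\end{enumerate}
The indices $\tau$ and $\rho$ enumerate the subgroups of the two types. The quotient of $\Z[x]\otimes\Z^Q$ by their sum is a graded abelian group $G=\bigoplus_nG_n$.
\end{definition}

Because of the relations of type (I), $G$ need not be a module over $\Z[x]$. These relations will provide the zero tests of a counter machine.

\begin{theorem}\label{thm:realization}
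Let $G$ be given by a presentation in $N$ variables. Let $p\geq1$ and $e=N+2p+5$. Then there is a finitely generated symmetric ideal $I\subset A(\Q)$ with
\[
\HH_p(V_k(I,\C)/\Sym_k,\Z)\cong G_{k-e}\qquad\text{for all }k\geq e+N+1.
\]
Generators of $I$ can be computed from the presentation.
\end{theorem}

It will be important that $e$ does not depend on $Q$ or on the relations.

The idea is to represent the monomial $x^m$ by the polynomial $\Pi^m$. A further factor $P_b$ of degree $e$ records a point $b$ of a variety whose homology supplies the coefficients in $\Z^Q$. One more root is allowed to move, and when it arrives at $a\in[N]$ it multiplies $x^m$ by $x_a$. Heredity forces us to include all divisors of these polynomials. We absorb the unwanted ones in a set with no reduced homology in low degrees.

\begin{proof}
All homology in this proof has integer coefficients.

\smallskip\noindent\emph{Step 1: finite complexes.}
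Take a wedge of $p$-spheres $S_q$ ($q\in Q$) and $S_{\rho,a}$, with base point $o$. Identify $\Z^Q$ with $\HH_p(\bigvee_qS_q)$, and put $L_a=\bigvee_\rho S_{\rho,a}$. We attach $(p+1)$-cells as follows.
\begin{itemize}
\item $L$ is obtained from $\bigvee_aL_a$ by attaching a cell along $\sum_a[S_{\rho,a}]$ for each $\rho$.
\item $K^\circ$ is obtained from $L\vee\bigvee_qS_q$ by attaching a cell along $[S_{\rho,a}]-\gamma_{\rho,a}$ for each $\rho$ and $a$.
\item For $J\subset[N]$, $K_J$ is obtained from $K^\circ$ by attaching a cell along $\gamma_\tau$ for each $\tau$ with $J\subset J_\tau$.
\end{itemize}
Using simplicial mapping cones, we realize all these spaces as subcomplexes of one finite simplicial complex $K=K_\emptyset$ of dimension at most $p+1$. The complex $K_J$ shrinks as $J$ grows. Since no $J_\tau$ is empty, $K=\bigcup_aK_{\{a\}}$. Since $\sum_a\gamma_{\rho,a}=0$, we have
\begin{equation}\label{eqn:KJ}
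\HH_p(K_J,o)=\Z^Q/\la\gamma_\tau:J\subset J_\tau\ra,
\end{equation}
and the class of $S_{\rho,a}$ in this group is $\gamma_{\rho,a}$.

\smallskip\noindent\emph{Step 2: a parameter variety.}
For a subcomplex $X\subset K$, let $\la X\ra$ be the set of complex vectors $(z_v)$, indexed by the vertices of $K$, with $\sum_vz_v=1$ and with support a simplex of $X$. This is a union of affine subspaces. The straight homotopy to $z\mapsto(|z_v|/\sum_w|z_w|)_v$ retracts it onto $X$, compatibly with subcomplexes.

For $a\in[N]$ let $\Gamma_a=\C\setminus([N]\setminus\{a\})$. Let $\Gamma\subset\prod_a\Gamma_a$ be the affine curve of points with at most one non-zero coordinate. It is the union of the curves $\Gamma_a$, joined at $0$. Let $s$ be the sum of the coordinates on $\Gamma$. For $L\subset X\subset K$ put
\[
B(X)=(\la X\ra\times\{0\})\cup\bigcup_a(\la L_a\ra\times\Gamma_a)\ \subset\ \la K\ra\times\Gamma.
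\]
We regard $s$ as a function on these affine varieties, and write
\[
B=B(K),\qquad B_J=B(K_J),\qquad\Sigma=B(L),\qquad B'=\{o\}\times\Gamma.
\]
Thus $B'\subset\Sigma\subset B_J\subset B$ and $\dim B\leq p+1$.

By Lemma \ref{lem:excision}, the homology of $B(X)$ relative to $(\la X\ra\times\{0\})\cup B'$ is $\bigoplus_a\HH_*\big((L_a,o)\times(\Gamma_a,0)\big)$. This is concentrated in degree $p+1$. So $\HH_p(X,o)\to\HH_p(B(X),B')$ is onto. The projection to $\la X\ra$ provides a left inverse, and therefore induces an isomorphism
\begin{equation}\label{eqn:BX}
\HH_p(B(X),B')\cong\HH_p(X,o).
\end{equation}

For $a\in[N]$, the set $\Sigma_a=\{b\in\Sigma\mid s(b)=a\}$ is a copy of $\la L_a\ra$ which meets $B'$ in one point. Put $\Sigma'=B'\cup\bigcup_a\Sigma_a$. Then $\HH_*(\Sigma',B')=\bigoplus_a\HH_*(L_a,o)$, and the triple $(\Sigma,\Sigma',B')$ gives an exact sequence
\[
\HH_{p+1}(\Sigma,\Sigma')\xrightarrow{\ \delta\ }\bigoplus_a\HH_p(L_a,o)\longrightarrow\HH_p(L,o)\longrightarrow\HH_p(\Sigma,\Sigma')\longrightarrow0.
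\]
From the definition of $L$ we conclude that
\begin{equation}\label{eqn:Sigma}
\HH_p(\Sigma,\Sigma')=0,\qquad\mathrm{Im}\,\delta\text{ is generated by the tuples }([S_{\rho,a}])_{a\in[N]}.
\end{equation}

\smallskip\noindent\emph{Step 3: encoding by polynomials.}
Embed $B$ as a closed subvariety of an affine space over $\Q$. Since $\dim B\leq p+1$, a generic rational linear projection $\pi=(\pi_0,\ldots,\pi_{2p+2}):B\to\C^{2p+3}$ is proper and injective. For $b\in B$ define
\begin{align*}
P_b&=1+\Pi\cdot(T-s(b))\Big(T^{2p+4}+2s(b)T^{2p+3}+\sum_{i=0}^{2p+2}\pi_i(b)T^i\Big)\in\M_e,\\
\widehat P_b&=(T-s(b))P_b\in\M_{e+1}.
\end{align*}
Put $\kappa=-(1+\cdots+N)$. These polynomials have the following properties.
\begin{enumerate}[(a)]
\item $P_b$ takes the value $1$ at $s(b)$ and at every point of $[N]$.
\item The coefficient of $T^{e-1}$ in $P_b$ is $\kappa+s(b)$. The coefficient of $T^e$ in $\widehat P_b$ is $\kappa$.
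\item The maps $P:B\to\M_e$ and $\widehat P:B\to\M_{e+1}$ are proper and injective.
\item If $P_{b'}$ divides $\widehat P_b$, then $b'=b$.
\end{enumerate}
Properties (a) and (b) are immediate. By (b), first $s(b)$ and then $\pi(b)$ are polynomial functions of the coefficients of $P_b$. This proves (c) for $P$. If $\widehat P_b=(T-c)P_{b'}$, then evaluation at $T=1$ gives $c=s(b)$, so $P_{b'}=P_b$. This proves (d), and also the injectivity of $\widehat P$. Finally, $\widehat P$ is proper because the monic divisors of a bounded set of monic polynomials form a bounded set.

\smallskip\noindent\emph{Step 4: two cones.}
Call a non-zero polynomial \emph{marked} if it is divisible by $P_b$ for some $b\in B\setminus B'$. We construct closed subvarieties $C_j\subset\M_j$ for $j=e,e+1$, defined over $\Q$, such that:
\begin{enumerate}[(i)]
\item $C_j$ contains no marked polynomial, and $\HH_*(C_j,C_j\cap\partial_j)=0$;
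\item $\widehat P(B')\subset C_{e+1}$ and $P(B')\subset C_e$;
\item every monic divisor of degree $e$ of an element of $C_{e+1}$ lies in $C_e$;
\item for $b\in\Sigma$, every monic divisor of $\widehat P_b$ of degree $e$ other than $P_b$ lies in $C_e$.
\end{enumerate}

Let $Z$ be the closure of $\widehat P(B')$ in $\PP_{e+1}$. Its affine points are unmarked by (c) and (d). By (b), its points at infinity have degree less than $e$, so they are unmarked too. We have $\dim Z=1$, and the marked points of $\PP_{e+1}$ form a constructible set of dimension at most $p+2$. Since $p+4<2p+6=e+1-N$, Lemma \ref{lem:cone} applies. It gives $\overline C_{e+1}\supset Z$, of dimension at most $2$ and without marked points, with affine part $C_{e+1}$.

Next, let $Z'\subset\PP_e$ be the first projection of the preimage of $\overline C_{e+1}$ under the finite multiplication map $\PP_e\times\PP_1\to\PP_{e+1}$. It is closed, has dimension at most $2$, and has no marked point. Let
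\[
Z''=\{\widehat P_b/(T-c)\mid b\in\Sigma,\ P_b(c)=0\}\subset\M_e.
\]
The coefficient of $T^{e-1}$ in $\widehat P_b/(T-c)$ is $\kappa+c$. Together with (c), this shows that the parametrization of $Z''$ by the pairs $(b,c)$ is proper. So $Z''$ is closed in $\M_e$. By (a) we have $c\neq1$ and $c\neq s(b)$. The value of $\widehat P_b/(T-c)$ at $T=1$ is therefore $(1-s(b))/(1-c)\neq1$. Hence $Z''$ is disjoint from $P(B)$, and so is its closure $\overline{Z''}$ in $\PP_e$.

The marked points of $\PP_e$ form the set $P(B\setminus B')$. Both this set and $Z'\cup\overline{Z''}$ have dimension at most $p+1$, and $2p+3<2p+5=e-N$. Lemma \ref{lem:cone}, applied to these two sets, gives $C_e$. Properties (i)--(iv) hold by construction.

\smallskip\noindent\emph{Step 5: the ideal.}
Let $Y_k\subset\M_k$ be the set of polynomials of degree $k$ of the form $\Pi^mF$, where $m\in\N^N$ and $F$ is monic of one of the following types:
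\begin{enumerate}
\item[(0)] $\deg F<e$;
\item[(1)] $F\in C_e\cup C_{e+1}$;
\item[(2)] $F\in P(B_{\supp(m)})$;
\item[(3)] $F\in\widehat P(\Sigma)$.
\end{enumerate}
This is a closed subvariety defined over $\Q$. Put $Y=\bigcup_kY_k$. We need three properties of $Y$.

First, $Y$ is closed under taking monic divisors. Indeed, a monic divisor of $\Pi^mF$ has the form $\Pi^{m'}F'$ with $m'\leq m$ and $F'$ dividing $F$. The claim follows from (iii), (iv) and the inclusions $\Sigma\subset B_{\supp(m)}\subset B_{\supp(m')}$.

Second, every $H\in Y_k$ divides an element of $Y_{k+1}$, and $(T-a)H\in Y$ whenever $a\in[N]$ is a root of $H$. In types (0), (1) and (3) this holds because $m$ is unrestricted. In type (2), the roots of $H$ in $[N]$ form the set $\supp(m)$ by (a), so raising their multiplicities does not change the condition on $F$. If $m=0$ we use $B=\bigcup_aB_{\{a\}}$.

Third, every monic $H\notin Y$ has a monic divisor outside $Y$ of degree at most $r=e+N+1$. To see this, write $H=\Pi^mF$ with $F$ prime to $\Pi$. If $\deg F\geq e+2$, take a divisor of $F$ of degree $e+2$. Otherwise take $\Pi^{\min(m,1)}F$, which lies outside $Y$ by the second property.

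Let $V_k\subset\C^k$ be the preimage of $Y_k$, so that $V_k/\Sym_k\cong Y_k$. Let $I$ be the symmetric ideal generated by finitely many equations of $V_r$ with rational coefficients. By the first two properties, each point of $V_k$ extends to an infinite sequence all of whose subtuples of length $r$ lie in $V_r$. Every element of $I$ vanishes on this sequence, so $V_k\subset V_k(I,\C)$. The first and third properties give the reverse inclusion for $k\geq r$.

\smallskip\noindent\emph{Step 6: the homology.}
Fix $k\geq r$. Let $Y^i\subset Y_k$ be the union of the polynomials of types at most $i$, so that $Y^0\subset Y^1\subset Y^2\subset Y^3=Y_k$.

We pass from $Y^0$ to $Y^1$ by first adding the sets $\Pi^mC_e$ and then the sets $\Pi^mC_{e+1}$. At each stage $\Pi^mC_j$ meets the preceding set in $\Pi^m(C_j\cap\partial_j)$; for $j=e+1$ this uses (iii). The remaining parts are disjoint for different $m$. By (i) and Lemma \ref{lem:excision}, $\HH_*(Y^1,Y^0)=0$. Since $1\leq p\leq e-2$, Lemma \ref{lem:connected} now gives
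\begin{equation}\label{eqn:relative}
\HH_p(Y_k)\cong\HH_p(Y^3,Y^1).
\end{equation}

Each $P_b$ is prime to $\Pi$, so no element of $Y^1$ is marked. Hence, using (ii), a polynomial $\Pi^mP_b$ lies in $Y^1$ exactly when $b\in B'$. Such a polynomial determines $m$ and $b$. By Lemma \ref{lem:excision} and (c),
\[
\HH_p(Y^2,Y^1)\cong\bigoplus_{|m|=k-e}\HH_p(B_{\supp(m)},B').
\]
Label the summand of $m$ by $x^m$. By \eqref{eqn:KJ} and \eqref{eqn:BX}, this group is the part of degree $k-e$ of the quotient of $\Z[x]\otimes\Z^Q$ by the relations of type (I).

Now consider $\Pi^m\widehat P_b$ with $b\in\Sigma$. If $b\in B'$, it lies in $Y^1$. If $b\in\Sigma_a$, it equals $(T-a)\Pi^mP_b$, which lies in the piece of $Y^2$ labelled by $x_ax^m$. If $b\notin\Sigma'$, it is marked and has $e+1$ roots outside $[N]$. In that case it does not lie in $Y^2$, and it determines $m$. Therefore
\[
\HH_*(Y^3,Y^2)\cong\bigoplus_{|m|=k-e-1}\HH_*(\Sigma,\Sigma').
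\]
By \eqref{eqn:Sigma}, $\HH_p(Y^3,Y^2)=0$. So $\HH_p(Y^3,Y^1)$ is the cokernel of the connecting map
\[
\HH_{p+1}(Y^3,Y^2)\longrightarrow\HH_p(Y^2,Y^1).
\]
We compute this map on the summand of $m$ by naturality, using the map of triples
\[
(\Sigma,\Sigma',B')\longrightarrow(Y^3,Y^2,Y^1),\qquad b\longmapsto\Pi^m\widehat P_b.
\]
It sends the class $[S_{\rho,a}]$ on $\Sigma_a$ to $x_ax^m\gamma_{\rho,a}$. By \eqref{eqn:Sigma}, the image of the connecting map is thus generated by the elements $x^m\sum_ax_a\gamma_{\rho,a}$. These are exactly the relations of type (II) in degree $k-e$. Together with \eqref{eqn:relative}, this gives $\HH_p(Y_k)\cong G_{k-e}$.

Finally, the construction is effective. The projection $\pi$ and the two cone vertices can be found by enumerating rational candidates, since the required conditions can be tested by elimination. Equations for images and closures are computed by elimination as well.
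\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}

\begin{proof}
Choose $h\geq2$ with $f(k)=O(k^{h-2})$. Let $\mathcal{L}$ be the set of pairs $(w,e)\in\N^h\times\N$ such that, with $n=|w|\geq1$ and $\theta=\lfloor n/h\rfloor$,
\[
w_2,\ldots,w_h<\theta,\qquad\sum_{i=2}^hw_i\theta^{i-2}<f(n+e)-f(n+e-1).
\]
This set is decidable in linear space. Let $N$ be given by Lemma \ref{lem:machine}, and put $e=N+2p+5$. Choose $n_1\geq h$ so large that the lemma applies and $\theta^{h-1}\geq f(n+e)$ for all $n\geq n_1$. Expansion in base $\theta$ then shows that
\begin{equation}\label{eqn:count}
\#\{w\mid|w|=n,\ (w,e)\in\mathcal{L}\}=f(n+e)-f(n+e-1)\qquad(n\geq n_1).
\end{equation}

Take the counter machine of Lemma \ref{lem:machine} for $e$ and $n_1$. Let $Q$ be its set of states, and let $(\epsilon_q)$ be the standard basis of $\Z^Q$. Put $u_i=x_i-x_N$ for $i<N$, so that $\Z[x]=\Z[u_1,\ldots,u_{N-1},x_N]$. To a configuration $\xi$ with state $q$ and counter values $v$ we attach $[\xi]=u^v\epsilon_q$. The elements $x_N^t[\xi]$ form a basis of $\Z[x]\otimes\Z^Q$. We impose three families of relations, all of type (I) or (II).
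\begin{enumerate}[(R1)]
\item For each state $q\neq q_{\mathrm{out}}$, with instruction $(i,j,q',q'')$,
\[
\Z[x]\cdot(u_i\epsilon_q-2u_j\epsilon_{q'})\qquad\text{and}\qquad\Z[x_a:a\neq i]\cdot(\epsilon_q-2\epsilon_{q''}).
\]
\item $\Z[x]\cdot u_i\epsilon_{q_{\mathrm{out}}}$ for $h<i<N$.
\item $\Z[x_1,\ldots,x_h,x_N]\cdot\epsilon_{q_{\mathrm{in}}}$.
\end{enumerate}

The ring $\Z[x_a:a\neq i]$ is spanned by the monomials $x_N^tu^v$ with $v_i=0$. So the relations (R1) are spanned by the elements $x_N^t([\xi]-2[\xi^+])$, where $\xi$ is any non-halting configuration and $\xi^+$ is its successor. All the relations are homogeneous both in $t$ and in the sum $n$ of the counters. We compute the quotient over $\Q$ for fixed $t$ and $n$, and omit the factor $x_N^t$.

The coefficients of the non-halting configurations in (R1) form a square matrix which is congruent to the identity modulo $2$, and hence invertible over $\Q$. So the halting configurations form a basis modulo (R1). A configuration which reaches the halting configuration $\xi'$ in $l$ steps has class $2^l[\xi']$. A configuration which runs forever enters a cycle. On a cycle of length $l$ we have $[\xi]=2^l[\xi]$, so such a configuration has class zero.

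The relations (R2) leave as a basis the configurations $(q_{\mathrm{out}},w,0,\ldots,0)$ with $w\in\N^h$ and $|w|=n$. The relations (R3) set the classes of all $(q_{\mathrm{in}},w,0,\ldots,0)$ to zero. By Lemma \ref{lem:machine}, the basis elements which survive are exactly those with $n\geq n_1$ and $(w,e)\in\mathcal{L}$. Summing \eqref{eqn:count} over $t+n=k-e$, we obtain
\[
\dim_\Q(G_{k-e}\otimes\Q)=f(k)-f(n_1+e-1)\qquad(k\geq n_1+e).
\]

Finally, add $f(n_1+e-1)$ new elements $q$ to $Q$, each with the relations $\Z[x]\cdot u_i\epsilon_q$ for all $i<N$. Each contributes one dimension in every degree, and $N$ is unchanged. The dimension in degree $k-e$ is now $f(k)$. Theorem \ref{thm:realization} gives the required ideal.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:zero} and \ref{thm:undecidable}}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We may assume $I\neq0$. By Lemma \ref{lem:finite} there are only finitely many distinct sets $Z_a$ with $\length(a)\leq D$. Choose a point in each connected component of each of them, and let $\Omega\subset\C$ be the finite set of all coordinates of these points. Then every connected component of every $V_k$ meets $\Omega^k$.

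The \emph{content} of a pair $(x,x')\in\Omega^k\times\Omega^k$ is the matrix in $\N^{\Omega\times\Omega}$ which counts the occurrences of each value of $(x_i,x_i')$. Let $\mathcal{D}$ consist of $0$ and the contents of all pairs lying in a common component of some $V_k$. By heredity, $\mathcal{D}$ is closed under decreasing the entries. By Dickson's lemma it is therefore definable in Presburger arithmetic.

Identify $\Omega^k/\Sym_k$ with $\{m\in\N^\Omega\mid|m|=k\}$. Two such points lie in the same component of $V_k/\Sym_k$ exactly when they are the row sums and the column sums of an element of $\mathcal{D}$. So the lexicographically least representatives of the components form a Presburger subset of $\N^\Omega$. For any such subset, the number of elements with $|m|=k$ is eventually a quasi-polynomial in $k$ \cite{Woods}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
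Given a Turing machine $\mathcal{T}$, let $f(k)=\lfloor\sqrt k\rfloor$ if $\mathcal{T}$ halts on the empty input within $\log_2(k+1)$ steps, and $f(k)=0$ otherwise. This function is non-decreasing and computable in linear space. A machine for $f$, with an explicit space bound, can be computed from $\mathcal{T}$.

In the proof of Theorem \ref{thm:complex} we may take $h=3$. Then $N$, $n_1$ and the presentation are computable from $\mathcal{T}$. By Theorem \ref{thm:realization}, so are generators of an ideal $I$ with $b_1(V_k(I,\C)/\Sym_k)=f(k)$ for large $k$. If $\mathcal{T}$ does not halt, this sequence is eventually zero. If $\mathcal{T}$ halts, it is eventually $\lfloor\sqrt k\rfloor$, which is neither bounded nor eventually quasi-polynomial. An algorithm for any of the four properties would thus solve the halting problem.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

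For the real varieties of a symmetric ideal, the polynomial bounds of \cite{BR} come from exact polynomial formulas. For the complex varieties, already the invariant part of the first cohomology module can carry out computations. Three questions remain.

\subsection{The stable range}
Our proof of Theorem \ref{thm:real} gives no explicit value of $k_0$. How large must $k_0$ be, in terms of the degrees of the generators of $I$ and the number of variables they involve?

\subsection{Monotonicity}
Can the assumption that $f$ is non-decreasing be removed from Theorem \ref{thm:complex}, at least for $p\geq2$? In our construction it arises from the free variable $x_N$.

\subsection{Ordinary Betti numbers in the complex case}
Theorem \ref{thm:complex} controls only the trivial isotypic component. We do not know whether the Betti numbers $b_p(V_k(I,\C))$ themselves must satisfy a linear recurrence, as they do in the real case by Theorem \ref{thm:betti}.

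\end{document}
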